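\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{lemdef}[equation]{Lemma/Definition}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\hh}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\PB}{\mathit{PB}}
\begin{document}

\title[Garside groupoid structures]{Garside groupoid structures on braid groups and mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Garside groupoid structure on the pure braid group for every nonresonant labelling of the punctures. Labels may have either sign, and there is one further parameter. The range is optimal: up to scaling and twisting by a character, our structures realise all translation numbers that Dehn twists can have in a Garside groupoid structure on this group. We also decide which mapping class groups of surfaces with boundary have such a structure, except for genus two with one boundary component and no punctures. None of genus at least three has one, even virtually.
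\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The two best known Garside structures on the braid group are due to Garside \cite{gar} and to Birman, Ko and Lee \cite{bkl}. By passing from groups to groupoids, Krammer \cite{kra} found infinitely many more on the pure braid group, one for each labelling of the punctures by integers $\geq2$. His family contains the first structure but not the second. He asked whether mapping class groups are Garside, which Paris \cite{par} had doubted. We determine how far the range of labels can be enlarged, and we answer the question for all surfaces with boundary but one.

We use the lattice form of the definition, as in \cite[\S1]{kra}; see also \cite{hh1}. A \emph{Garside groupoid structure} on a group $G$ is a lattice $L$ with a free left $G$-action and a commuting automorphism $\Delta$, written on the right, subject to three conditions.
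\begin{itemize}
\item There are finitely many $G$-orbits.
\item For all $x$ we have $x\leq x\Delta$, and $[x,x\Delta]$ is finite.
\item For all $x,y$ there is an integer $k$ with $y\leq x\Delta^k$.
\end{itemize}
Such groups are also called weak Garside groups \cite{bes}. They include the Garside groups, and they are closed under finite index subgroups and direct products. For $G$ infinite, write $\sup(x,y)$ for the least $k$ in the third condition, and $\inf(x,y)=-\sup(y,x)$. The two \emph{translation numbers} of $f\in G$ are the limits of $\inf(x,f^kx)/k$ and $\sup(x,f^kx)/k$.

Let $P\subset\cc$ be a set of $n\geq3$ punctures and $\PB_n$ its pure braid group. For $A\subset P$ let $T_A$ be the Dehn twist that turns a disk containing exactly the punctures in $A$ counterclockwise. It is well defined up to conjugacy. A \emph{labelling} will be a number $r$ together with a function $\ell$ on $P$. Put
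\[ m(A)=r+\sum_{p\in A}\big(\ell(p)-r\big). \]
We call the labelling \emph{nonresonant} if $m(A)\neq0$ whenever $2\leq|A|<n$.

Our main result, theorem~\ref{main}, attaches a Garside groupoid structure on the label preserving braid group to every nonresonant integer labelling. In it $T_A$ has translation numbers $\chi(T_A)$ and $\chi(T_A)+m(A)$, where $\chi$ is any integer character with $\chi(T_P)+m(P)\neq0$. Krammer's structures have these numbers with $r=2$, $\ell\geq2$, $\chi=0$, and that of Birman--Ko--Lee with $r=0$, $\ell=1$, $\chi=0$. Theorem~\ref{converse} is the converse: in \emph{every} Garside groupoid structure on $\PB_n$ the translation numbers of the $T_A$ have this form, with rational data.

Theorem~\ref{mcg} concerns a surface of genus $g$ with $N$ holes (punctures or boundary components), at least one of them a boundary component. If $(g,N)\neq(2,1)$, its pure mapping class group has a Garside groupoid structure if and only if $g=0$, or $g=1$ and $N\leq3$. In the negative cases it does not help to pass to a finite index subgroup, nor to multiply by $\zz^k$, a device that succeeds for many groups \cite{hh2}.

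Several ingredients have precedents. Graded curves and their indices are used as in \cite{ks}, and our lattice is modelled on lattices of torsion pairs. Wiest \cite{wie} and Ito--Wiest \cite{iw} read the classical and dual Garside lengths from labelled curve diagrams. Nonresonance appears as the curvature gap of flat spheres \cite{ft} and, for line fields ($r=2$), as the criterion for silting-discreteness of graded gentle algebras \cite{cjsw}. Abelian subgroups and centres of Garside groups were studied in \cite{ll} and \cite{pic}. The idea of obstructing an action by homomorphisms on centralisers of Dehn twists comes from CAT(0) geometry \cite{kl}, \cite{bri}.

Section~\ref{s2} defines the lattice and section~\ref{s3} verifies the axioms. Section~\ref{s4}, which is independent of these, treats centralisers in an arbitrary Garside groupoid. Section~\ref{s5} deduces the converse and the result on mapping class groups.

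\begin{remark}
The case $(g,N)=(2,1)$ remains open. Also, we compare structures through their translation numbers. We do not claim that for Krammer's labels our lattice is isomorphic to his.
\end{remark}

\section{A lattice of graded geodesics}\label{s2}

\subsection{Introduction}
In this section and the next we fix a nonresonant integer labelling, and $M$ is the group of braids preserving $\ell$. The symbol $O(1)$ denotes a quantity bounded in terms of $P$ and the labelling. The lattice property will hold by construction, and the work lies in the finiteness conditions.

\subsection{Phases and indices}
Give $\Sigma=\cc\smallsetminus P$ its complete hyperbolic metric. To a nonzero tangent vector $v$ at $w\in\Sigma$ assign
\[ \theta(v)=\frac1{2\pi}\Big(r\arg v+\sum_{p\in P}\big(\ell(p)-r\big)\arg(w-p)\Big)\in\rr/\zz. \]
A \emph{grading} of an oriented curve is a continuous real lift $\Phi$ of $\theta$ along its tangent vectors. Its values are called \emph{phases}. Graded geodesics are the orbits of the geodesic flow on the space $E$ of pairs (unit vector, phase). Let $\Delta$ add $1$ to all phases.

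By the Umlaufsatz, the phase increases by $m(A)$ along a counterclockwise simple closed curve enclosing $A$. We call this change the \emph{winding number} of the curve. Thus simple closed geodesics have nonzero winding number, and the phase changes by $O(1)$ around any simple closed curve with boundedly many corners.

A geodesic is \emph{simple} if it has no transverse self-crossing. Remove small horoball neighbourhoods of the cusps $P\cup\{\infty\}$ to obtain a compact set $\Sigma_0$. A complete simple geodesic leaves $\Sigma_0$ only to run straight into a cusp. On such an end the phase converges and varies by $O(1)$.

\begin{definition}
A complete graded simple geodesic is an \emph{arc} if both ends run into cusps, and a \emph{line} if neither does. A finite set of disjoint arcs is \emph{filling} if its complementary regions are disks containing at most one cusp.
\end{definition}

By compactness, every point of every line is within bounded distance of a crossing with a given filling set.

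If graded geodesics $\alpha,\beta$ cross, and $\vartheta\in(-\pi,\pi)$ is the angle from $\beta$ to $\alpha$, the \emph{index} of the crossing is the integer
\[ i(\alpha,\beta)=\Phi_\alpha-\Phi_\beta-r\vartheta/2\pi. \]
It is antisymmetric and equals the difference of phases up to $O(1)$.

Now let $P$ move. Complete geodesics and their gradings move continuously, crossings persist, and indices stay constant. Hence $M$ acts on lines and on arcs, commuting with $\Delta$ and preserving indices. Rotating $P$ shows that $T_P$ acts as $\Delta^{m(P)}$. Two arcs leaving the same cusp in distinct directions never acquire the same direction during the motion. Therefore:
\begin{equation}\label{spread}
\parbox{.82\textwidth}{A pure braid changes the difference between the initial phases of two arcs leaving the same cusp by $O(1)$.}
\end{equation}

\subsection{Heights}
Let $\varpi\colon\hh\to\Sigma$ be a holomorphic universal covering by the upper half plane. Let $H$ be a continuous branch of
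\[ \frac1{2\pi}\Big(r\arg\varpi'+\sum_{p\in P}\big(\ell(p)-r\big)\arg(\varpi-p)\Big). \]
The tangent of a geodesic in $\hh$ turns by at most $\pi$, so $\Phi-H$ varies by at most $|r|/2$ along a lifted graded geodesic. We pick one of its values and call it the \emph{height} of the lift. The index of two crossing lifts is the difference of their heights up to $O(1)$.

Let $\tau$ be a deck transformation representing a simple closed curve, possibly peripheral, of winding number $\mu$. Then
\begin{equation}\label{deck}
\tau^j\text{ lowers all heights by }j\mu+O(1).
\end{equation}
Indeed, $H\circ\tau^j-H$ differs from a constant by $\frac r{2\pi}\arg(\tau^j)'$, which varies by at most $|r|$. The constant can be read off along the axis of $\tau$ or along a horocycle.

\subsection{Two lemmas on geodesics}

\begin{lemma}\label{test}
Let $y\in\Sigma_0$ be a point of a complete graded geodesic $a$, and let $k\in\zz$. Some line $\beta$ with $\Phi_\beta\leq k$ everywhere crosses $a$ with index $i(a,\beta)=\Phi_a(y)-k+O(1)$. The same holds with $\Phi_\beta\geq k$.
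\end{lemma}

\begin{proof}
We may assume $k=0$. Choose finitely many simple closed geodesics cutting $\Sigma$ into disks with at most one cusp. Every complete geodesic crosses one of them. For each, take an essential simple path from it to itself on one side, and spin both ends around it in the direction of decreasing phase. This gives a line with phase bounded above, which we grade so that $\Phi\leq0$. It accumulates on the closed geodesic, so it is crossed by every geodesic that crosses the latter.

The unit tangent bundle of $\Sigma_0$ is compact. Hence $a$ crosses a fixed compact piece of one of these lines within distance $O(1)$ of $y$. For $\Phi_\beta\geq0$, spin the other way.
\end{proof}

\begin{lemma}\label{proper}
For every $K$ there is $R$ such that the phase varies by more than $K$ on each simple geodesic segment of length $R$ in $\Sigma_0$.
\end{lemma}

\begin{proof}
Otherwise a limit of segments is a line of bounded phase. Its closure in $E$ is compact and contains a minimal set $\Lambda$ of the flow. For $j\neq0$ the minimal sets $\Lambda$ and $\Lambda\Delta^j$ are distinct, hence disjoint. So on $\Lambda$ the phase is a continuous function of the tangent vector.

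Let $\lambda$ be a line in $\Lambda$. By nonresonance it is not closed. Take a very short transversal $J$ through a point $y_0$ of $\lambda$, and let $y_1,y_2,\ldots$ be the successive returns to $J$. At each of them $\lambda$ is nearly parallel or nearly antiparallel to its direction at $y_0$. Since the $y_j$ accumulate at $y_0$, one of them lies between two earlier ones. So for some $j$ the directions at $y_0,\ldots,y_j$ fail to alternate along $J$, and two neighbours among these points have the same direction.

Close up the piece of $\lambda$ between these neighbours along $J$. The result is a simple closed curve. Its winding number is an integer close to $0$, hence is $0$. By the closing lemma it is homotopic to a closed geodesic. This contradicts nonresonance.
\end{proof}

\subsection{The lattice}

\begin{definition}
For lines $\alpha,\beta$ write $\alpha\succ\beta$ if $i(\alpha,\beta)>0$ at all crossings. A \emph{closed pair} $x=(\cT_x,\cF_x)$ consists of two sets of lines with
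\[ \cT_x=\{\alpha:\alpha\succ\beta\text{ for all }\beta\in\cF_x\},\qquad
\cF_x=\{\beta:\alpha\succ\beta\text{ for all }\alpha\in\cT_x\}. \]
Put $x\leq y$ if $\cF_x\subset\cF_y$ or, equivalently, $\cT_x\supset\cT_y$.
\end{definition}

As for any binary relation, the closed pairs form a complete lattice. Both $M$ and $\Delta$ act on it. We have $x\leq x\Delta$, because $\cF_x$ is stable under lowering phases.

Let $x_0$ be the least closed pair such that $\cF_{x_0}$ contains all lines with $\Phi\leq0$, and define the sublattice
\[ L=\bigcup_{k\geq0}\,[x_0\Delta^{-k},x_0\Delta^k]. \]
The set $\cT_{x_0}$ contains all lines with $\Phi\geq c$, for a suitable constant $c$. By lemma~\ref{test}, $\Phi\geq-O(1)$ on $\cT_{x_0}$ and $\Phi\leq O(1)$ on $\cF_{x_0}$. Hence for every closed pair $x$, allowing infinite values,
\begin{equation}\label{supinf}
\inf(x_0,x)=\inf\Phi(\cT_x)+O(1),\qquad \sup(x_0,x)=\sup\Phi(\cF_x)+O(1).
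\end{equation}

\begin{definition}
A complete graded geodesic $a$ is \emph{$K$-level} for $x$ if $i(\alpha,a)\geq-K$ and $i(\beta,a)\leq K$ at all crossings with lines $\alpha\in\cT_x$ and $\beta\in\cF_x$.
\end{definition}

This notion is equivariant under $M$ and $\Delta$. The set $\cF_x$ contains all lines with $\Phi\leq\inf(x_0,x)$, and $\cT_x$ all lines with $\Phi\geq\sup(x_0,x)+c$. So by lemma~\ref{test} a $K$-level geodesic satisfies
\begin{equation}\label{levelbound}
\inf(x_0,x)-K-O(1)\leq\Phi_a\leq\sup(x_0,x)+K+O(1)\quad\text{in }\Sigma_0.
\end{equation}

Fix a filling set $\cS_0$ of $n$ arcs, one from $\infty$ to each puncture.

\begin{lemma}\label{length}
For $f\in M$ we have
\[ \sup(x_0,fx_0)=\sup\Phi(f\cS_0)+O(1),\quad \inf(x_0,fx_0)=\inf\Phi(f\cS_0)+O(1). \]
In particular $M$ preserves $L$.
\end{lemma}

\begin{proof}
Put $s=\sup\Phi(f\cS_0)$. The arcs of $f\cS_0$ are $O(1)$-level for $fx_0$, so $s\leq\sup(x_0,fx_0)+O(1)$ by \eqref{levelbound}.

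Conversely, a line $\alpha\in\cT_{x_0}$ crosses $f\cS_0$ with indices $\geq-s-O(1)$. These are also the indices of $f^{-1}\alpha$ with $\cS_0$. Since $\cS_0$ is filling, $\Phi\geq-s-O(1)$ on all of $f^{-1}\alpha$. By \eqref{supinf},
\[ \sup(x_0,fx_0)=-\inf(x_0,f^{-1}x_0)\leq s+O(1). \]
The second formula is symmetric.
\end{proof}

\section{The main result}\label{s3}

\subsection{Introduction}
Two axioms need real work: intervals must be finite, and so must the set of orbits. We prove them in this order.

\subsection{Finiteness of intervals}

\begin{lemma}\label{finite}
Every interval $[x_0\Delta^{-k},x_0\Delta^k]$ is finite.
\end{lemma}

\begin{proof}
By \eqref{supinf} there is $K$ such that $\Phi\geq-K$ on $\cT_x$ and $\Phi\leq K$ on $\cF_x$ for all $x$ in the interval. Suppose that lines with $\Phi_\alpha\geq-K$ and $\Phi_\beta\leq K$ have a crossing of index $\leq0$. At the crossing, $\beta$ lies in the compact set $E_K$ of those elements of $E$ over $\Sigma_0$ for which $|\Phi|\leq K+|r|$.

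Comparing heights, we have $\Phi_\alpha\leq K+O(1)$ for as long as the two crossing lifts stay within distance~$1$. By lemma~\ref{proper} this lasts for a bounded time. So the angle between the unoriented lines is bounded below in terms of $K$. Consequently there is $\delta=\delta(K)>0$ such that any line passing $\delta$-close in $E$ to $\beta$ at the crossing also crosses $\alpha$, with the same index.

Cover $E_K$ by finitely many sets of diameter $<\delta$. Suppose that $x,y$ lie in the interval and that the lines of $\cF_x$ and those of $\cF_y$ pass through the same members of the cover. If $\alpha\in\cT_x$ had a crossing of index $\leq0$ with a line of $\cF_y$, it would have one with a line of $\cF_x$. So $\cT_x\subset\cT_y$, and by symmetry $x=y$.
\end{proof}

\subsection{Level rays}
Choose $\varpi$ so that $\infty\in\partial\hh$ lies over a cusp. For $\zeta\in\rr$ let $\rho_\zeta$ be the vertical geodesic from $\infty$ to $\zeta$. Fix $x\in L$ and $K$. Call $\zeta$ \emph{low} if $\rho_\zeta$ is crossed by a lift of a line in $\cT_x$ of height $<-K$. Call it \emph{high} if $\rho_\zeta$ is crossed by a lift of a line in $\cF_x$ of height $>K$. We take $K$ larger than a fixed constant, so that lifts of these two kinds cannot cross each other.

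\begin{lemma}\label{ray}
If $\zeta_0$ is not low and $\zeta_1$ is not high, then some $\zeta$ in the closed interval between them is neither. Graded with height $O(1)$, the geodesic $\rho_\zeta$ is $(K+O(1))$-level for $x$.
\end{lemma}

\begin{proof}
A lifted line spans an open interval of $\rr$, and crosses $\rho_\zeta$ exactly when this interval contains $\zeta$. By symmetry assume $\zeta_0\leq\zeta_1$. Let $\zeta$ be the least point of $[\zeta_0,\zeta_1]$ that is not high.

Suppose $\zeta$ is low, as witnessed by an interval $(s,s')$. Then $\zeta_0\leq s<\zeta$, so $s$ is high, as witnessed by an interval $(t,t')$. The latter misses $\zeta$, whence $t<s<t'\leq\zeta<s'$. The two lifts cross, a contradiction. The last assertion follows because indices are differences of heights up to $O(1)$.
\end{proof}

\subsection{Finiteness of the orbit set}

\begin{prop}\label{cocompact}
There is $k$ such that every $x\in L$ has a translate under $\PB_n\times\langle\Delta\rangle$ in $[x_0\Delta^{-k},x_0\Delta^k]$.
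\end{prop}

\begin{proof}
Some cusp $o$ is surrounded by a curve of nonzero winding number. Otherwise $\ell=0$ and $m(P)=0$, which forces $m=0$. A \emph{loop} is an arc with both ends at $o$. Sets of disjoint loops have bounded size and, forgetting gradings, fall into finitely many $\PB_n$-orbits. Fix a \emph{standard} set in each orbit.

Call a standard set $\cS$ \emph{adapted} to $x$ if its loops are $O(1)$-level for $x$ and have phases $O(1)$. If a filling set is adapted to $x$, then $\Phi\geq-O(1)$ on $\cT_x$ and $\Phi\leq O(1)$ on $\cF_x$, and we are done by \eqref{supinf}. The empty set is always adapted. So it suffices to show that if $\cS$ is adapted to $x$ and not filling, then a larger set is adapted to a translate of $x$. The implied constants grow at each stage, but the number of stages is bounded and no constant depends on $x$.

\smallskip\noindent\emph{Step 1: a level ray.}
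Suppose first that $\cS$ is empty. Put $U=\Sigma$, and place a lift of $o$ at $\infty\in\partial\hh$. Take an arc leaving $o$. By \eqref{deck} and the choice of $o$, it has vertical lifts of arbitrarily large positive and negative heights. Since $x\in L$, a lift of very large height ends at a point that is not low, and one of very negative height at a point that is not high. Lemma~\ref{ray} gives an $O(1)$-level geodesic $\rho=\rho_\zeta$.

Now let $\cS$ be nonempty. Some complementary region $U$ contains at least two cusps. Let $\gamma\subset U$ be the simple closed geodesic surrounding them. Choose lifts $\tilde\gamma\subset\tilde U$ and let $\tau$ generate the stabiliser of $\tilde\gamma$. The sides of $\tilde U$ that face $\tilde\gamma$ form a chain $(e_i)_{i\in\zz}$. Here $e_i$ joins cusp points $v_i$ and $v_{i+1}$, and $v_i$ tends to the endpoints $\gamma_\pm$ of $\tilde\gamma$ as $i\to\pm\infty$. Put $v_0=\infty$. These choices are made once for each standard set.

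By \eqref{deck} and nonresonance, $e_i$ has height $\kappa i+O(1)$ with $\kappa\neq0$. Number the chain so that $\kappa>0$. A lifted line crossing $\rho_{\gamma_+}$ crosses some $e_i$ with $i\geq0$, because lines do not end at cusps. As $e_i$ is level, $\gamma_+$ is not low, for a suitable $K=O(1)$. Similarly $\gamma_-$ is not high. Lemma~\ref{ray} gives an $O(1)$-level $\rho=\rho_\zeta$ of height $O(1)$, with $\zeta$ between $\gamma_-$ and $\gamma_+$.

We claim that $\zeta\neq\gamma_\pm$. By lemma~\ref{test} some line of $\cF_x$ crosses $\gamma$. Its lifts crossing $\tilde\gamma$ near $\gamma_+$ have heights tending to $+\infty$, so $\gamma_+$ is high. Similarly $\gamma_-$ is low. Note also that the initial phase of $\rho$ is $O(1)$, since $\rho$ starts between $e_{-1}$ and $e_0$.

\smallskip\noindent\emph{Step 2: a level loop.}
Follow the projection of $\rho$ from $o$ until it first meets itself, meets $\cS$, or runs into a cusp. One of these happens, by \eqref{levelbound} and lemma~\ref{proper}. We define a cusp point $v$ and a graded geodesic $\rho'$ according to four cases.
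\begin{itemize}
\item[(a)] It runs into $o$. Put $\rho'=\rho$ and $v=\zeta$.
\item[(b)] It runs into another cusp. Put $\rho'=h\rho$ and $v=h\infty$, where $h$ generates the stabiliser of $\zeta$.
\item[(c)] It meets itself. Let $\rho'=h\rho$ be the lift that is met, and $v=h\infty$.
\item[(d)] It meets $\cS$. Let $\rho'$ be the side of $\tilde U$ that is met, and $v$ an endpoint of $\rho'$.
\end{itemize}
The path from $\infty$ to $v$ along $\rho$ and $\rho'$ projects to a path that can be perturbed to a simple one in $U$. Also $v\neq\infty$. So the geodesic $\tilde a$ from $\infty$ to $v$ projects to a loop $a$, which is disjoint from $\cS$ or belongs to it.

To exclude the latter we show that $v$ is none of the $v_i$. In (a) and (d) this holds because $\zeta$ lies strictly between $\gamma_-$ and $\gamma_+$, so that $\rho$ neither ends at a $v_i$ nor meets an $e_i$. In (b) and (c), $h$ preserves $\tilde U$, so $h\infty=v_i$ would imply $h\in\langle\tau\rangle$. But for $j\neq0$ the geodesics $\rho$ and $\tau^j\rho$ neither cross nor share an endpoint.

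The heights of $\rho$ and $\rho'$ differ by $O(1)$. In (b) this is \eqref{deck}. In (c) the two phases at the meeting point differ by the change around a simple closed curve with one corner. In (d), close up the piece of $\rho$ along $\partial U$, cutting off the cusps. This gives a simple closed curve with boundedly many corners. So $\rho$ has phase $O(1)$ at the meeting point, as does $\rho'$.

Grade $\tilde a$ to have height $O(1)$. Every lifted line crossing $\tilde a$ crosses $\rho$ or $\rho'$, and both are $O(1)$-level. Hence so is $a$. If $\cS$ is nonempty, the initial phase of $a$ is $O(1)$, as for $\rho$.

\smallskip\noindent\emph{Step 3: normalising.}
Apply a pure braid that makes $\cS\cup\{a\}$ standard. Then apply a power of $\Delta$ that makes one of the initial phases $O(1)$. By \eqref{spread} all initial phases are now $O(1)$. The set being standard, all its phases are $O(1)$, and it is adapted to the translate of $x$.
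\end{proof}

\subsection{Garside groupoid structures on braid groups}

\begin{theorem}\label{main}
Let $(r,\ell)$ be a nonresonant integer labelling and $M$ the group of braids preserving $\ell$. Let $\chi\colon M\to\zz$ be a homomorphism with $\chi(T_P)+m(P)\neq0$. Then $(L,\Delta)$, with the action $f*x=fx\Delta^{\chi(f)}$, is a Garside groupoid structure on $M$. For $2\leq|A|<n$, the translation numbers of $T_A$ are $\chi(T_A)$ and $\chi(T_A)+m(A)$.
\end{theorem}

\begin{proof}
The second and third axioms hold by the definition of $L$ and lemma~\ref{finite}. The first follows from proposition~\ref{cocompact}, because $T_P$ acts as a nonzero power of $\Delta$.

Suppose $f*x=x$. By lemma~\ref{length}, the phase varies by a bounded amount on $f^j\cS_0$, uniformly in $j$. By lemma~\ref{proper}, only finitely many underlying geodesics occur. So some positive power of $f$ fixes those of $\cS_0$ and is a power of $T_P$. As it fixes $x$, it is trivial. Braid groups are torsion-free, so $f=1$ and the action is free.

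For the translation numbers we use the untwisted action and add $\chi(T_A)$ afterwards. Choose the twisting curve to cross the arcs of $\cS_0$ ending in $A$ once and to miss the others. The latter are fixed with their gradings, as one sees by realising $T_A$ as the rotation of a tiny cluster. By \eqref{spread}, all initial phases of $T_A^k\cS_0$ are $O(1)$. The image of an arc ending in $A$ makes $k+O(1)$ counterclockwise turns along the curve, and the rest of it has bounded length in $\Sigma_0$. So the extreme phases of $T_A^k\cS_0$ are $0$ and $k\,m(A)$, up to $O(1)$. Now apply lemma~\ref{length}.
\end{proof}

\begin{example}
In Krammer's structure, choose a decomposition in which the regions of the punctures in $A$ form a polygon. It has $m(A)$ sides, with $r=2$. The greedy form of $T_A^k$ consists of $k\,m(A)$ diagonal morphisms, each rotating all arcs inside this polygon. So the translation numbers are $0$ and $m(A)$.

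In the Birman--Ko--Lee structure, $T_A$ is the $|A|$-th power of the simple element that cycles $A$. The translation numbers are $0$ and $|A|$, which corresponds to $r=0$, $\ell=1$.

For a structure of a new kind take $r=5$, $\ell=3$ and $n\geq5$. Here $M$ is the whole braid group and $m(A)=5-2|A|$ changes sign.
\end{example}

\section{Centralisers in Garside groupoids}\label{s4}

\subsection{Introduction}
Let $(L,\Delta)$ now be any Garside groupoid structure on an infinite group $G$, and fix $x\in L$. By a \emph{centraliser} we mean the centraliser of a finite subset of $G$. We show that a centraliser splits coarsely as a product, and that the bounded factors give homomorphisms to $\qq$. Here $O(1)$ may depend on the centralisers involved but not on their elements.

\subsection{Centralisers are almost sublattices}
Put $d(y,y')=\max\{\sup(y,y'),\sup(y',y)\}$. This is a metric, and
\[ d\Big(\bigvee y_i,\bigvee y_i'\Big)\leq\max_i d(y_i,y_i'), \]
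and likewise for meets. If $d(y,y')=k$, then
\begin{equation}\label{path}
(y'\wedge y\Delta^i)\vee y\Delta^{-i}\qquad(0\leq i\leq k)
\end{equation}
is a path from $y$ to $y'$ with steps of length at most $1$. The unit ball about $y$ is finite, being covered by the intervals $[w,w\Delta]$ with $w\in[y\Delta^{-1},y]$. So all balls are finite and $G$ is finitely generated. It is torsion-free, since a finite subgroup fixes the join of an orbit.

For some $e>0$ and $z\in G$ we have $x\Delta^e=zx$. Conjugation by $z$ preserves the function $f\mapsto d(x,fx)$. It therefore permutes a finite generating set, and a power of $z$ is central. Replace $\Delta$ by a power, which only rescales translation numbers, and replace $L$ by the sublattice generated by $Gx$. We may then assume that \emph{$\Delta$ is the action of a central element $z\in G$}.

\begin{lemma}\label{sublattice}
Let $C$ be a centraliser. The sublattice generated by $Cx$ lies within distance $O(1)$ of $Cx$. Moreover, $C$ is finitely generated and $f\mapsto fx$ is a quasi-isometric embedding of $C$.
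\end{lemma}

\begin{proof}
Let $C$ be the centraliser of $F$ and put $R=\max_{f\in F}d(x,fx)$. The points moved at most $R$ by every element of $F$ form a sublattice containing $Cx$. Write such a point as $hy$, with $y$ in a fixed finite set of orbit representatives. The tuple $(h^{-1}fh)_{f\in F}$ takes finitely many values, and it determines $Ch$. So the sublattice has finitely many $C$-orbits. The last assertion follows because the path \eqref{path} stays in it.
\end{proof}

\subsection{Abelian centralisers}
Let $\phi(f)=\lim\sup(x,f^kx)/k$ be the larger translation number of $f$. The smaller one is $-\phi(f^{-1})$.

\begin{lemdef}\label{points}
Let $Z$ be an abelian centraliser and $V=Z\otimes\rr$.

{\rm(a)} There is a basis $X$ of $V^*$, whose elements we call the \emph{points} of $Z$, such that $\xi(z)=1$ for $\xi\in X$ and $\phi=\max_{\xi\in X}\xi$ on $Z$.

{\rm(b)} Let $s,t\in Z$. If $sx\leq tx$, then $\xi(s)\leq\xi(t)$ for all points $\xi$. There is a constant $K$ such that $sx\leq tx$ whenever $\xi(s)\leq\xi(t)-K$ for all points $\xi$.

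{\rm(c)} If $Z'\supset Z$ is another abelian centraliser, restriction maps its set of points $X'$ onto $X$.
\end{lemdef}

\begin{proof}
The group $Z$ is free abelian of finite rank. By subadditivity, $\phi$ extends to a sublinear function on $V$, and $\phi(s)\leq\sup(x,sx)$. We claim that
\begin{equation}\label{bounded}
\sup(x,sx)=\phi(s)+O(1)\qquad(s\in Z).
\end{equation}
Put $t=sz^{-j}$ with $j=\lfloor\phi(s)\rfloor+1$. Then $\phi(t)<0$, so $t^ix\leq x$ for some $i\geq1$. The element $y=x\vee tx\vee\cdots\vee t^{i-1}x$ satisfies $ty\leq y$. By lemma~\ref{sublattice} it is within $O(1)$ of $ux$ for some $u\in Z$. So $\sup(x,tx)=\sup(ux,tux)\leq O(1)$, which proves the claim.

Order $V$ by $s\preceq t$ if $\phi(s-t)\leq0$. This relation is antisymmetric, by \eqref{bounded} and the finiteness of balls. Given $s,t\in V$, take $s_k,t_k\in Z$ within $O(1)$ of $ks,kt$. Take $u_k\in Z$ with $u_kx$ within $O(1)$ of $s_kx\vee t_kx$. By \eqref{bounded}, the sequence $u_k/k$ is bounded and any limit point is a least upper bound of $s$ and $t$.

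Thus $V$ is a finite-dimensional vector lattice with closed positive cone. By Yudin's theorem \cite[II.3.9]{sch}, it is isomorphic to $\rr^X$ with the pointwise order, for a finite set $X$. Since $\phi(s)=\min\{c:s\preceq cz\}$, we can scale the coordinates so that $z=(1,\ldots,1)$. This gives (a), and (b) follows from \eqref{bounded}.

The points are exactly the linear lattice homomorphisms $V\to\rr$ that send $z$ to $1$. Our construction of joins shows that $V$ is a sublattice of $Z'\otimes\rr$. So the points of $Z'$ restrict to points of $Z$. The restrictions span $V^*$, which gives (c).
\end{proof}

\subsection{Active and passive points}
Let $C$ be a centraliser and $Z$ its centre. As $C$ is finitely generated, $Z$ is an abelian centraliser. For $\xi\in X$ and $f,h\in C$ put
\begin{align*}
\sigma_\xi(f,h)&=\inf\{\xi(s):s\in Z,\ hx\leq sfx\},\\
\delta_\xi(f,h)&=\sigma_\xi(f,h)+\sigma_\xi(h,f).
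\end{align*}
The function $\sigma_\xi$ is left invariant and satisfies the triangle inequality. Moreover $\sigma_\xi(f,f)=0$, and $\sigma_\xi(f,sh)=\sigma_\xi(f,h)+\xi(s)$ for $s\in Z$. So $\delta_\xi$ is a pseudometric on $C/Z$. Call $\xi$ \emph{active} if $\delta_\xi$ is unbounded and \emph{passive} otherwise. This does not depend on the base point $x$.

\begin{lemma}\label{product}
The diagonal map $C/Z\to\prod_{\xi\in X}(C/Z,\delta_\xi)$ is a quasi-isometry. If $C/Z$ is infinite and has an asymptotic cone with a cut point, then exactly one point is active.
\end{lemma}

\begin{proof}
By lemma~\ref{sublattice}, the word metric of $C/Z$ is quasi-isometric to $\bar d(f,h)=\min_{s\in Z}d(fx,shx)$. Clearly $\delta_\xi\leq2\bar d$.

For each $\xi$ choose $s_\xi$ nearly attaining $\sigma_\xi(f,h)$. Then $hx\leq f\bigwedge s_\xi x$, and the meet is within $O(1)$ of $Zx$. So a single $s\in Z$ satisfies $hx\leq sfx$ and $\xi(s)\leq\sigma_\xi(f,h)+O(1)$ for all $\xi$. Choose $s'$ in the same way for $(h,f)$. Then $s^{-1}hx\leq fx\leq s'hx$, and \eqref{bounded} gives
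\[ \bar d(f,h)\leq\phi(ss')+O(1)\leq\max_\xi\delta_\xi(f,h)+O(1). \]

For coarse surjectivity, let elements $f_\xi\in C$ be given, and let the integer $B$ bound all $d(f_\xi x,f_\eta x)$. Choose $s_\xi\in Z$ with $\xi(s_\xi)=O(1)$ and $\eta(s_\xi)\leq-B$ for $\eta\neq\xi$. The join $y=\bigvee s_\xi f_\xi x$ is within $O(1)$ of $fx$ for some $f\in C$. From $s_\xi f_\xi x\leq y$ we get $\sigma_\xi(f,f_\xi)\leq O(1)$.

For $\eta\neq\xi$ we have $s_\eta f_\eta x\leq s_\eta z^Bf_\xi x$ and $\xi(s_\eta z^B)\leq0$. By \ref{points}(b), $y\leq tf_\xi x$ for some $t\in Z$ with $\xi(t)=O(1)$ and all other coordinates large. So $\sigma_\xi(f_\xi,f)\leq O(1)$, and $\delta_\xi(f,f_\xi)=O(1)$ for every $\xi$.

An asymptotic cone of $C/Z$ is therefore homeomorphic to a product over $X$. It is path connected, hence so is each factor. An active factor has more than one point, because $\delta_\xi$ is unbounded and changes by $O(1)$ along generators. A product of two path connected spaces, each with more than one point, has no cut point.
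\end{proof}

\begin{lemma}\label{passive}
A passive point $\xi$ extends to a homomorphism $\hat\xi\colon C\to\qq$ with the following property. If $Z'$ is an abelian centraliser with $Z\subset Z'\subset C$, then $\hat\xi|_{Z'}$ is the only point of $Z'$ lying over $\xi$.
\end{lemma}

\begin{proof}
Since $\delta_\xi$ is bounded, $q(f)=\sigma_\xi(1,f)$ is a quasimorphism. Let $\hat\xi$ be its homogenisation. If $\eta$ is a point of $Z'$ over $\xi$, then \ref{points}(b) gives $-q(t^{-1})\leq\eta(t)\leq q(t)$ for $t\in Z'$. Hence $\eta=\hat\xi|_{Z'}$. It remains to prove that $\hat\xi$ is additive and rational.

Let $I$ be the set of elements of $L$ lying below a join of finitely many $sx$ with $s\in Z$ and $\xi(s)<0$. It is closed under joins and under going down, and $uI\subset I$ if $u\in Z$ and $\xi(u)\leq0$. By \ref{points}(b), each of its elements lies below some $tx$ with $t\in Z$ and $\xi(t)\leq O(1)$. Consequently
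\begin{equation}\label{ideal}
fI\subset hI\quad\Longrightarrow\quad q(h^{-1}f)\leq O(1).
\end{equation}

We claim that there are only finitely many sets $fI$ with $0\leq q(f)<1$. For such $f$ we have $q(f^{-1})\leq O(1)$. So $z^{-K}x\in fI$, for a sufficiently large constant $K$. It suffices to show that $fI$ is determined by its intersection with the finite interval $J=[z^{-K}x,z^Kx]$.

Let $fI\cap J=hI\cap J$, and let $s\in Z$ with $\xi(s)<0$. There are elements $u\in Z$ with $0\leq\xi(u)<-\xi(s)$ and all other coordinates arbitrarily negative. Indeed, start from elements with $\xi=O(1)$ and very negative other coordinates, and correct $\xi$ using a fixed finite subset of $Z$. This is possible whether $\xi(Z)$ is discrete or dense.

We have $fx\leq tx$ for some $t\in Z$ with $\xi(t)<1$. So for suitable $u$, \ref{points}(b) gives $sufx\leq sutx\leq z^Kx$. Then $sufx\vee z^{-K}x$ lies in $fI\cap J$, whence $sufx\in hI$. As $u^{-1}hI\subset hI$, we get $sfx\in hI$. Thus $fI\subset hI$, and the claim follows by symmetry.

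The sets $fI$ therefore form finitely many $\langle z\rangle$-orbits. On a finite index subgroup $C_0\subset C$ we thus have $fI=z^{k(f)}I$. By \eqref{ideal}, $k(f)$ is unique and equals $q(f)+O(1)$. So $k\colon C_0\to\zz$ is a homomorphism, equal to $\hat\xi$ on $C_0$.

Recall that the normalised transfer of a homomorphism $k\colon C_0\to\rr$ is the homomorphism on $C$ whose value at $f$ is
\begin{equation}\label{transfer}
\frac1{[C:C_0]}\sum_{hC_0\in C/C_0}\frac{k(h^{-1}f^jh)}{j}
\end{equation}
for sufficiently divisible $j$. A homogeneous quasimorphism is invariant under conjugation, so this value is $\hat\xi(f)$.
\end{proof}

\section{Pure braid groups and mapping class groups}\label{s5}

\subsection{Centralisers of multicurves}
Let $S$ be a connected oriented surface of finite type and negative Euler characteristic, other than a pair of pants. Let $\Mod(S)$ be its mapping class group, fixing the boundary pointwise and each puncture. Suppose that a finite index subgroup $G\subset\Mod(S)\times\zz^k$ has a Garside groupoid structure. A homomorphism is evaluated on a Dehn twist $T_a\notin G$ by passing to a power and dividing.

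Let $Q$ be a multicurve of essential nonperipheral curves, possibly empty. Let $C_Q$ be the centraliser in $G$ of suitable powers of the twists about its curves. Let $Z_Q$ be the centre of $C_Q$, put $V_Q=Z_Q\otimes\rr$, and let $X_Q$ be the set of points.

We use the standard description of such centralisers \cite{fm}. The space $V_\varnothing$ is spanned by $\zz^k$ and the boundary twists, and
\[ V_Q=V_\varnothing\oplus\bigoplus_{a\in Q}\rr\,T_a. \]
The group $C_Q/Z_Q$ is quasi-isometric to the product of the mapping class groups of the components of $S\smallsetminus Q$, all holes being regarded as punctures. If $Q\subset Q'$ then $Z_Q\subset Z_{Q'}\subset C_Q$.

Call $Q$ \emph{good} if exactly one component of $S\smallsetminus Q$ is not a pair of pants. Behrstock \cite{beh} proved that every asymptotic cone of the mapping class group of such a component has cut points. By lemma~\ref{product}, $X_Q$ then has exactly one active point $\xi_Q$.

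Let $a$ be a good curve. The surjection $X_a\to X_\varnothing$ has exactly one fibre with two elements. Choose a passive point in this fibre, and let $\lambda_a\colon C_a\to\qq$ be its extension from lemma~\ref{passive}.

\begin{lemma}\label{leaf}
Let $a$ be a good curve, and $Q$ a good multicurve disjoint from $a$ and not containing it. Then $\lambda_a$ restricts to $\xi_Q$ on $V_Q$. If $\eta\in X_Q$ is passive, then $\hat\eta$ restricts on $V_a$ to a point different from $\lambda_a$.
\end{lemma}

\begin{proof}
Let $e\in V_a=\rr^{X_a}$ be the indicator function of the point $\lambda_a$. It is not constant on the fibres over $X_\varnothing$. So it does not lie in $V_\varnothing=V_a\cap V_Q$.

By lemma~\ref{passive}, the only point of $X_{Q\cup a}$ over $\lambda_a$ is the restriction $\lambda'$ of $\lambda_a$ to $V_{Q\cup a}$. As a function on $X_{Q\cup a}$, $e$ is therefore the indicator of $\lambda'$. Since $e\notin V_Q$, the point $\lambda'$ is not alone in its fibre over $X_Q$. By lemma~\ref{passive} again, it lies over the active point $\xi_Q$.

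Finally, $\hat\eta$ defines a point of $X_{Q\cup a}$ lying over $\eta\neq\xi_Q$. This point is not $\lambda'$, so it does not lie over $\lambda_a$.
\end{proof}

\subsection{The range of labellings is optimal}

\begin{theorem}\label{converse}
Let $n\geq3$. For every Garside groupoid structure on $\PB_n$ there are a nonresonant rational labelling and a homomorphism $\chi\colon\PB_n\to\qq$ with the following properties. For $2\leq|A|<n$ the translation numbers of $T_A$ are $\chi(T_A)$ and $\chi(T_A)+m(A)$. Both translation numbers of $T_P$ equal $\chi(T_P)+m(P)$, which is nonzero.
\end{theorem}

After clearing denominators, these are exactly the data realised in theorem~\ref{main}.

\begin{proof}
Here $z$ is a nonzero power of $T_P$, and $X_\varnothing$ is a single point. For $2\leq|A|<n$, a curve enclosing $A$ has two points, and their values on $T_A$ are the two translation numbers. These values are distinct, because the points agree on $T_P$. The abelianisation of $\PB_n$ is free on the twists about pairs of punctures. Our constructions are invariant under conjugation, so we denote a curve around a pair by the same letter as the pair.

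If $n=3$, each $C_b$ is abelian, so its points are passive and rational. Let $\chi(T_b)$ be either translation number of $T_b$. The four required values of $m$ then determine $r$ and $\ell$.

Let $n\geq4$. Every pair $b$ is good, and $X_b=\{\xi_b,\lambda_b\}$. Define $\chi$ by $\chi(T_b)=\xi_b(T_b)$. By lemma~\ref{leaf},
\begin{equation}\label{disjoint}
\lambda_b(T_{b'})=\chi(T_{b'})\quad\text{for disjoint pairs }b,b'.
\end{equation}
In particular $\chi$ is rational.

Let $3\leq|A|<n$. Let $Q$ consist of a curve enclosing $A$ and a pants decomposition of its outside. Then $Q$ is good. For every pair $b$ inside the curve, lemma~\ref{leaf} gives $\xi_Q(T_A)=\lambda_b(T_A)$. It also gives $\hat\eta(T_b)=\chi(T_b)$ for every other point $\eta\in X_Q$. Since $T_A$ is a product of such twists $T_b$, we get $\eta(T_A)=\chi(T_A)$. By \ref{points}(c), the translation numbers of $T_A$ are therefore $\chi(T_A)$ and $\lambda_b(T_A)$. For $A=b$ this holds by definition.

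So for $2\leq|A|\leq n$ the number $w(A)=(\lambda_b-\chi)(T_A)$ is independent of the pair $b\subset A$, and is nonzero for $A\neq P$. In the abelianisation of $C_b$, the generalised lantern relation reads
\[ T_A=T_b+\sum_{p\in A\smallsetminus b}(T_{b\cup p}-T_b)+\sum_{b'\subset A\smallsetminus b}T_{b'}, \]
where $b'$ runs over pairs. Applying $\lambda_b-\chi$ and using \eqref{disjoint}, we find
\[ w(A)=w(b)+\sum_{p\in A\smallsetminus b}\big(w(b\cup p)-w(b)\big). \]
Hence for $p\notin A\supset b$,
\[ w(A\cup p)-w(A)=w(b\cup p)-w(b)=w(P)-w(P\smallsetminus p). \]
This depends only on $p$. So $w=m$ for a rational labelling.
\end{proof}

\subsection{Surfaces of positive genus}

\begin{theorem}\label{mcg}
Let $S$ be a connected oriented surface of genus $g$ with $N$ holes.

{\rm(a)} If $g\geq1$ and $2g+N\geq6$, then for every $k\geq0$ no finite index subgroup of $\Mod(S)\times\zz^k$ has a Garside groupoid structure.

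{\rm(b)} Suppose $S$ has nonempty boundary and $(g,N)\neq(2,1)$. Then $\Mod(S)$ has a Garside groupoid structure if and only if $g=0$, or $g=1$ and $N\leq3$.
\end{theorem}

\begin{proof}
(a). Put $\nu=2g-2+N\geq4$. Glue pairs of pants $\Pi_1,\ldots,\Pi_\nu$ in a cycle, with $\Pi_i$ meeting $\Pi_{i+1}$ along a curve $c_i$. Glue $g-1$ pairs of the remaining cuffs, without gluing the free cuff of $\Pi_1$ to that of $\Pi_2$. The result is $S$. Put
\[ Y=\Pi_1\cup\Pi_2,\qquad a=c_\nu,\qquad a'=c_3. \]
Then $Y$ is a four-holed sphere with $a$ as one of its boundary curves. The curve $a'$ is disjoint from $Y$ and is not a boundary curve of it. Both $a$ and $a'$ are nonseparating, hence good.

The complement of $Y$ is connected. So every curve in the interior or boundary of $Y$ is peripheral in $S$, or nonseparating, or cuts off a pair of pants containing two holes of $S$. In the last two cases it is good.

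Suppose that a finite index subgroup $G$ has a Garside groupoid structure. Let $\Gamma$ be the group generated by the twists about these curves. Then $\mu=\lambda_a-\lambda_{a'}$ is a homomorphism on the finite index subgroup $\Gamma\cap G$ of $\Gamma$.

By lemma~\ref{leaf} with $Q=\varnothing$, $\mu$ vanishes on $V_\varnothing$, and hence on peripheral twists. With $Q=\{c\}$, the same lemma shows that $\mu(T_c)=0$ for every nonperipheral curve $c\neq a$ of $Y$. On $V_a$, however, $\lambda_{a'}$ restricts to $\xi_a\neq\lambda_a$. So $\mu(T_a)\neq0$.

Transfer $\mu$ to $\Gamma$ as in \eqref{transfer}. Conjugates of twists about interior curves of $Y$ are again such twists, and the boundary twists of $Y$ are central in $\Gamma$. So the transfer vanishes on all interior twists and on three of the four boundary twists, but not on $T_a$. This contradicts the lantern relation in $Y$.

(b). By (a) we need only treat the listed cases. In genus $0$, $\Mod(S)$ is the product of a pure braid group and a free abelian group. In genus $1$ with $N=1,2,3$, it is the product of a free abelian group and the Artin group of type $A_2$, $A_3$, $D_4$ respectively \cite{sor}. Artin groups of spherical type are Garside groups \cite{dp}, and our class is closed under finite index subgroups and direct products.
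\end{proof}

\end{document}
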